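# Splicing follow-up: exact adaptive designs for progression-free and overall survival, and their limits

Claude

*Autonomous unpublished manuscript*

## Abstract

At an interim analysis of an oncological trial, the progression data of living patients predict deaths that have not yet occurred. If the trial is redesigned on the basis of such data, the usual adaptive log-rank tests for overall survival (OS) can exceed their level. The known remedies ignore late deaths, adjust for a worst case, or are asymptotic and restrict the surrogate or its relation to OS.

We reduce a trial with delayed outcomes to one with immediate outcomes. Pieces of follow-up from different patients are spliced into composite patients who, given everything seen earlier, are exactly independent draws from the true distribution. Composites that cannot be finished are handled conservatively. This yields closed tests for progression-free survival (PFS) and OS that control the family-wise error rate for every sample size and any number of unplanned adaptations, without a Markov assumption.

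We also determine how much information such a design can use. In the worst case over surrogates, a stage carries exactly the log-rank information of the running minimum of its exposure over patient time. Splicing attains this bound when the number of possible interim histories is $o(\sqrt n)$. In particular, no information is lost to first order if the recruitment rate does not decrease. The threshold $\sqrt n$ is sharp for stage-wise tests. With continuous surrogates, finite-sample validity forces patient-wise separation whenever the planned test exhausts its level.

## 1 Introduction

Confirmatory trials in oncology often assess both PFS and OS. When the PFS data are mature, many patients are still alive, and the sponsor may wish to revise the sample size or the number of deaths to wait for. Danzer et al. (2025) give event-driven closed testing procedures for the two endpoints that exhaust the family-wise error rate (FWER) asymptotically. They note that their designs do not permit such revisions, and that the level is exceeded in small trials.

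The first difficulty goes back to Bauer and Posch (2004). Adaptive designs need stage-wise test statistics that remain valid given the past (Bauer and Köhne, 1994; Lehmacher and Wassmer, 1999). Increments of the OS log-rank statistic have this property asymptotically if the interim decision rests on the OS log-rank statistic alone (Schäfer and Müller, 2001). They lose it once the investigator knows which survivors have progressed.

Jenkins et al. (2011) and Irle and Schäfer (2012) allow all interim data to be used, but fix the follow-up of the first-stage patients in advance. This is called patient-wise separation. Magirr et al. (2016) show that it can ignore a substantial share of the deaths, and propose a worst-case adjustment that retains them. Danzer et al. (2023) and Schmidt and Danzer (2025) obtain asymptotic tests in Markov models. Closest to our work, Brückner et al. (2018) use weighted Kaplan–Meier estimates to obtain asymptotically valid adaptive tests with a categorical surrogate. These papers leave open whether late follow-up can be used with an exact guarantee and without loss of information, and where the limits lie. We answer both questions for trials whose data are recorded by period.

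The idea is to stop treating a patient as an indivisible unit. What the investigator cannot predict is how a patient continues *given* the history so far. We therefore start a composite patient with the first period of a new recruit. We continue it with the newly observed second period of another patient who had the same first period, and so on. Earlier data determine how many continuations are available, but not what they look like.

The ingredients have precedents. Period life tables combine contemporaneous follow-up from different cohorts (Brenner and Gefeller, 1996), and Keiding et al. (1987) use left truncation to separate an exploratory from a confirmatory analysis. In reinforcement learning, artificial trajectories are assembled from logged transitions (Fonteneau et al., 2010), and Mandel et al. (2016) obtain correctly distributed trajectories from queues of transitions. Our contribution is to show that this device decouples the stages of an adaptive trial exactly, and that the information it recovers is optimal in the minimax sense.

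Section 2 describes the construction and its distribution. Section 3 builds closed testing procedures on it. Section 4 treats power and the matching impossibility results. Section 5 addresses implementation, and Section 6 is a discussion. Formal statements and proofs are in the Supplementary Material.

## 2 Joint distribution of spliced patient records

Time since entry is divided into periods $j=1,\dots,J$. A patient has a *record* $X=(X_1,\dots,X_J)$. The *segment* $X_j$ takes values in a standard Borel space and contains everything documented in period $j$. Baseline data are part of $X_1$. We call $X_{1:j}=(X_1,\dots,X_j)$ a *history*. It is *closed* if it contains death or drop-out, in which case all later segments are blank. Otherwise it is *open*.

Records are independent and have law $P_z$ in arm $z\in\{0,1\}$, where arm 1 is experimental. These laws are arbitrary. We write $P_z(\cdot\mid x)$ for the law of the next segment after history $x$.

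In each arm we number at most $n$ patients in order of entry. The trial has stages $k=1,\dots,K$. By the end of stage $k$, segment $j$ has been revealed for the patients $i\le n_{k,z}(j)$ of arm $z$. The *staircase* $n_{k,z}$ is non-increasing in $j$, with $0=n_{0,z}\le n_{1,z}\le\dots\le n_{K,z}\le n$.

Let $\mathcal F_0$ represent external information. Let $\mathcal F_k$ be generated by $\mathcal F_{k-1}$, the segments revealed in stage $k$, and a supply of auxiliary uniform variables for that stage. Records, uniform variables and $\mathcal F_0$ are mutually independent. The only requirement on the conduct of the trial is that $n_{k,z}$ be $\mathcal F_{k-1}$-measurable. The adaptation rule need not be declared and may depend on the true laws.

The *exposure* of a stage and its running minimum are

$$e_{k,z}(j)=n_{k,z}(j)-n_{k-1,z}(j),\qquad \underline e_{k,z}(j)=\min_{u\le j}e_{k,z}(u).\tag{1}$$

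Before stage $k$, we choose an $\mathcal F_{k-1}$-measurable *order* of integers $n\ge m_{k,z}(1)\ge\dots\ge m_{k,z}(J)\ge0$. Dropping the indices $k$ and $z$, composite patient $\ell\le m(1)$ is to receive $L_\ell=\max\{j:m(j)\ge\ell\}$ segments.

We proceed through the levels $j=1,\dots,J$ within each arm. The *donors* at level $j$ are the $e(j)$ real patients whose segment $j$ is revealed in this stage. The composites $\ell\le m(j)$ are treated in turn:

1. A composite with a closed history receives a blank segment.
2. Otherwise it receives segment $j$ of the first donor who has the same history $X_{1:j-1}$ and has not yet been used at this level.
3. If there is no such donor, the composite is *unfinished* and uses no further donors. For the purposes of the theory, its remaining segments are drawn from $P_z(\cdot\mid x)$ with the auxiliary variables. The analyst does not observe them.

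As an example, let $J=2$, and suppose that stage 2 reveals the second period of an old cohort and the first period of a new one. A new patient who has progressed is continued by an old patient who had progressed. The investigator may have seen an unusual number of progressions in the old cohort, but this affects only the supply of donors.

Theorem 1 shows that, for all laws and all adaptation rules,

$$\mathcal L\big(\text{composites of stage }k\mid\mathcal F_{k-1}\big)=\bigotimes_{z}\bigotimes_{\ell}\ \mathcal L_{P_z}\big(X_{1:L_{z,\ell}}\big).\tag{2}$$

Each stage thus delivers a fresh, independently censored sample, as it would if outcomes were immediate. A test or confidence set that is valid for such samples remains valid if we take the least favourable completion of the unfinished composites.

These are few. Suppose each arm has at most $h_j$ open histories of length $j-1$, and put $h=\sum_j h_j$. If only progression, death and drop-out are recorded, then $h=J(J+1)/2$. For orders $m\le(1-\varepsilon)e$, Theorem 2 shows that with probability at least $1-\delta$ no stage has more than

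$$\frac3\varepsilon\left\{h+J\log\frac{2J(n^2+K)}{\delta}\right\}\tag{3}$$

unfinished composites in either arm. The bound does not depend on how rare individual histories are.

## 3 Exhausting the type I error rate in an adaptive procedure

From now on, both arms have the same staircases and orders. For $E\in\{\mathrm{PFS},\mathrm{OS}\}$, let $T_E$ be the last period at risk and $\Delta_E$ the event indicator. We test

$$H_{0,E}:\ (T_E,\Delta_E)\text{ has the same law in both arms.}$$

This holds if the survival functions agree and drop-out is independent with a common law. The arms may differ in everything else, including the dependence between PFS and OS.

A composite of length $L$ contributes $(T_E\wedge L,\ \Delta_E\mathbf 1\{T_E\le L\})$. Let $Y_z(j)$ and $D_z(j)$ count the composites at risk and the events in period $j$. Put $Y=Y_0+Y_1$, $D=D_0+D_1$ and $0/0=0$. Give each composite the score $a=\Delta-\sum_{j\le T}D(j)/Y(j)$, computed from its truncated data, and put $d_\ell=(a_{0\ell}-a_{1\ell})/2$. The log-rank statistic is

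$$U=\sum_j\frac{Y_1(j)D_0(j)-Y_0(j)D_1(j)}{Y(j)}=\sum_\ell d_\ell.\tag{4}$$

Let $F$ be the distribution function of $\sum_\ell\pm d_\ell$ under independent fair signs, and let $V$ be an unused auxiliary uniform variable. Define

$$G^*_{E,k}=\Phi^{-1}\big(F(U-)+V\{F(U)-F(U-)\}\big).\tag{5}$$

The observable *stage score* $G_{E,k}$ is the minimum of (5) over all possible endpoint data of the unfinished composites. Thus $G_{E,k}\le G^*_{E,k}$. Setting $V=0$ gives a conservative version without randomization.

### 3.1 Adaptive timing of all analyses

We combine the scores by variance spending (Fisher, 1998). For each endpoint, fix information times $0<\tau_1<\dots<\tau_R=1$. Also fix boundaries $b_r(\gamma)$, non-increasing in $\gamma\in[0,\alpha]$, such that a standard Brownian motion $B$ satisfies

$$\mathbb P\big[B(\tau_r)\ge b_r(\gamma)\text{ for some }r\big]=\gamma .$$

The O'Brien–Fleming family is an example.

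Before stage $k$, the investigator chooses an $\mathcal F_{k-1}$-measurable weight $w_{E,k}\ge0$. The sums $t_{E,k}=\sum_{l\le k}w_{E,l}^2$ must not exceed 1 or jump over any $\tau_r$. We say that $E$ *crosses at level* $\gamma$ if, for some $k$ and $r$,

$$t_{E,k}=\tau_r\quad\text{and}\quad\sum_{l\le k}w_{E,l}\,G_{E,l}\ge b_r(\gamma).$$

*Procedure I* is the graphical procedure of Maurer and Bretz (2013), with positive weights $\rho_{\mathrm{PFS}}+\rho_{\mathrm{OS}}=1$. It rejects $H_{0,E}$ when $E$ crosses at level $\rho_E\alpha$. It then rejects the other hypothesis if that endpoint crosses at level $\alpha$. By Theorem 3, it controls the FWER strongly for every $n$ and every adaptation rule.

### 3.2 Exploiting the dependence between PFS and OS

Following Danzer et al. (2025), we can also recover the level that the Bonferroni split leaves unused. To retain exactness, we use the method of Berger and Boos (1994).

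Suppose that PFS is tested only on the data of stage 1, that $n_1$ is fixed, and that $w_{\mathrm{OS},1}^2=\tau_1$. Take $m_1=n_1$, so that the first composites are the real patients. Let $q$ denote the pair of laws of $(T_{\mathrm{PFS}},\Delta_{\mathrm{PFS}},T_{\mathrm{OS}},\Delta_{\mathrm{OS}})$. For $q$ satisfying both hypotheses, and $B$ independent of the data, put

$$\pi_q(\gamma)=\mathbb P_q\Big[G_{\mathrm{PFS},1}\ge\Phi^{-1}(1-\rho_{\mathrm{PFS}}\alpha)\ \text{ or }\ \sqrt{\tau_1}\,G_{\mathrm{OS},1}+B(\tau_r)-B(\tau_1)\ge b_r(\gamma)\text{ for some }r\Big].\tag{6}$$

Let $\beta=\rho_{\mathrm{OS}}\alpha/n$ and $\gamma(q)=\max\{\gamma\le\alpha:\pi_q(\gamma)\le\alpha-\beta\}$.

Classify the first-stage patients by arm, length of follow-up and truncated endpoint data. There are at most $8J^3$ cells. Let $\mathcal Q$ consist of those $q$ satisfying both hypotheses for which every cell count is within $\{(n/2)\log(16J^3/\beta)\}^{1/2}$ of its expectation. Put $\hat\gamma=\inf_{q\in\mathcal Q}\gamma(q)$, with $\hat\gamma=\alpha$ if $\mathcal Q$ is empty.

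*Procedure II* rejects the intersection hypothesis if $G_{\mathrm{PFS},1}\ge\Phi^{-1}(1-\rho_{\mathrm{PFS}}\alpha)$ or if OS crosses at level $\hat\gamma$. It then tests each endpoint at level $\alpha$. The procedure is consonant because $\hat\gamma\le\alpha$. Its FWER never exceeds $\alpha$ (Theorem 3). Under the intersection hypothesis and the regularity conditions of Theorem 4, the FWER tends to $\alpha$.

## 4 Power and its limits

### 4.1 The information of a stage

Fix $J$, $K$ and an endpoint. Write $y_z(j)=P_z[T_E\ge j]$, and let $\lambda_z(j)$ be the probability of an event in period $j$ for a patient at risk. The laws may depend on $n$ in any way such that, for all $j$,

$$y_z(j)\to y(j)>0,\qquad\lambda_z(j)\to\lambda(j)\in(0,1),\qquad\sqrt n\,\{\operatorname{logit}\lambda_0(j)-\operatorname{logit}\lambda_1(j)\}\to\theta_j.\tag{7}$$

Treatment effects on other variables need not be small. With $v_j=y(j)\lambda(j)\{1-\lambda(j)\}/2$, define for any profile $m$

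$$I(m)=\frac1n\sum_jm(j)v_j,\qquad\mu(m)=\frac{n^{-1}\sum_jm(j)v_j\theta_j}{\sqrt{I(m)}}.\tag{8}$$

In a non-adaptive trial, the standardized log-rank increment of stage $k$ has information $I(e_k)$ and asymptotic mean $\mu(e_k)$. This is our benchmark.

If $h=o(\sqrt n)$, we can let $\varepsilon\to0$ slowly and order $m_k=\lfloor(1-\varepsilon)\underline e_k\rfloor$. Theorem 4 then shows that, whatever the adaptation rule,

$$G_{E,k}\text{ given }\mathcal F_{k-1}\text{ is asymptotically }\mathcal N\big(\mu(\underline e_k),1\big).\tag{9}$$

If the exposure is non-increasing, then $\underline e_k=e_k$. The exact stage score is then asymptotically as powerful as the log-rank increment.

### 4.2 Sharpness

The running minimum cannot be improved. Let $\theta_j\equiv\theta>0$, so that $\mu(m)=\theta\sqrt{I(m)}$. For any two-stage design and any baseline hazard, Theorem 5 gives a null law $P$ and alternatives $Q_n$ with bounded $h$ such that every test $\varphi$ satisfies

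$$\mathbb E_{Q_n}[\varphi\mid\mathcal F_1]\le\Phi\Big(\Phi^{-1}\big(\mathbb E_P[\varphi\mid\mathcal F_1]\big)+\theta\sqrt{I(\underline e_2)}\Big)+o_p(1).\tag{10}$$

By (9), splicing attains this conditional power at every conditional level. Hence **the minimax information of a stage is $I(\underline e)$, and the full log-rank information can be guaranteed if and only if the limiting exposure is non-increasing.**

The bound is not confined to combination tests. By Theorem 7(i), no fully flexible design can raise the conditional error of a planned test that exhausts its level.

The number of histories matters as well. Suppose that the treatment effect begins in a period that only first-stage patients reach. If up to $c\sqrt n$ histories are allowed, for any $c>0$, then there are local alternatives of this kind against which every conditionally valid test is asymptotically powerless (Theorem 6). So the condition $h=o(\sqrt n)$ in (9) cannot be relaxed.

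Finally, suppose that the first segment has a continuous component and that the planned test exhausts its level. Theorem 7(ii) shows that a modified test must then respect the planned conditional error given the *entire future* of the first-stage patients. That conditional error involves only their planned follow-up. Their additional deaths therefore cannot raise it, which is the principle of Irle and Schäfer (2012). The conclusion holds even if the continuous component is in fact pure noise.

## 5 Practical issues

### 5.1 Event-driven cutoffs

A stage may be as short as one period. In Procedure I, analyses can therefore be triggered by PFS events, by deaths, or by any other feature of the data. The cutoff must be announced one period ahead, so that the last weight can be chosen to reach $\tau_r$. A period of follow-up that has been partly seen counts as revealed and belongs to the earlier stage.

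For constant $\theta_j$, weights proportional to $\sqrt{I(\underline e_k)}$ give the final statistic the mean $\theta\{\sum_kI(\underline e_k)\}^{1/2}$. Other weights incur the usual loss of a combination test.

### 5.2 Adaptations during recruitment

Let $N(t)$ patients per arm have entered by the start of calendar period $t$, with $N(t)=0$ for $t\le0$. Let stage $k$ recruit through period $c_k$, and let it cover all follow-up through period $c_k+f$, for a fixed $f\ge0$. Then

$$e_k(j)=N\big(c_k-(j-1-f)_+\big)-N\big(c_{k-1}-(j-1-f)_+\big).$$

If the recruitment rate does not decrease, then $N$ is convex and $e_k$ is non-increasing. The end of recruitment can thus be revised repeatedly, with a final follow-up phase of length $f$, and no stage loses information to first order. At time $c_k$ the investigator knows less than $\mathcal F_k$, which does no harm.

### 5.3 Adaptations after recruitment has closed

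If recruitment has closed and every patient has been seen, then $\underline e\equiv0$. The resulting obstruction arises in a natural situation. Suppose that treatment acts only through the first segment, for example by making early progression less likely. The future then has the same conditional law as under a null hypothesis, so conditional power equals conditional error. By Theorem 7(i), an optional extension of follow-up cannot add power to a planned test that exhausts its level.

The remedy is to keep the latest recruits sealed. Let $\nu$ patients per arm enter in each of $A$ periods, and let the planned end be period $c\ge A$. Withhold from the investigator the data of those recruited in the last $s<A$ periods. Stage 1 consists of the planned follow-up of all other patients. If the trial is extended by $g$ periods, then with $u=c-j+1$,

$$e_2(j)=\nu\big[\min\{A,(u+g)_+\}-\min\{A-s,u_+\}\big].$$

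For $g\le s$ this is non-decreasing in $u$, so nothing is lost. For $g>s$ and $J>c$, we have $e_2(c+1)>e_2(1)$, and (10) shows that a loss is unavoidable. Each month of sealed recruits thus permits one month of lossless extension.

For example, take 24 months of recruitment, a constant hazard with median OS of 24 months, and $s=g=6$. Patient-wise separation with the same split ignores the fraction $2^{3/4}-1\approx68\%$ of the expected additional deaths. Splicing recovers their information asymptotically.

### 5.4 Choice of the interim database

Validity does not depend on $h$, but power does. Continuous markers should be grouped before they are shown to the investigator. With $\varepsilon$ of order $\{(h+\log n)/n\}^{1/2}$, both the slack in the order and the bound (3) are of order $\{n(h+\log n)\}^{1/2}$. The least favourable completion requires a larger slack than this. In trials of a few hundred patients the cost can be substantial unless histories are very coarse. We have not studied it by simulation.

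## 6 Discussion

The problem raised by Bauer and Posch is governed by two features of a trial: the shape of the exposure of each stage, and the resolution at which patient histories are disclosed. If the exposure is non-increasing and there are $o(\sqrt n)$ histories, then unrestricted use of the interim data, finite-sample error control and the full log-rank information are compatible. The results of Section 4.2 show that neither condition can be dropped.

Time is grouped into periods throughout, and the power results keep their number fixed. The tests concern equality of the observed endpoint distributions, so they presume equal drop-out in the two arms. Optimality is meant in the minimax sense, and for a particular surrogate another test may do better. The impossibility results concern designs that must be valid under arbitrary adaptation rules, and do not restrict a design with one binding rule. Finally, Procedure II requires an optimization over nuisance parameters for which we give no efficient algorithm.

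---

# Supplementary Material

## A Technical appendix

We begin with the distribution of the composites. The unobserved segments of unfinished composites are included throughout.

**Theorem 1.** *For all laws $P_0,P_1$, all adaptation rules, all orders and every $k$, the composites of stage $k$ are independent given $\mathcal F_{k-1}$. Composite $\ell$ of arm $z$ has the conditional law of $X_{1:L_{z,\ell}}$ under $P_z$.*

*Proof.* Let $\mathcal G_j$ be generated by $\mathcal F_{k-1}$, the real segments of index at most $j$ that are revealed in stage $k$, and the auxiliary variables of levels $1,\dots,j$. We first show that, given $\mathcal G_{j-1}$, the $j$th segments of the level-$j$ donors are independent with laws $P_z(\cdot\mid X_{1:j-1})$.

Fix one of the finitely many values $\bar n$ of the staircases of stages $1,\dots,k$, and let $\Omega$ be the event that this value is taken. Let $\mathcal R$ be generated by $\mathcal F_0$, the auxiliary variables contained in $\mathcal G_{j-1}$, and the segments $X_{z,i,u}$ with

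$$i\le\bar n_{k-1,z}(u),\qquad\text{or}\qquad u<j\ \text{ and }\ i\le\bar n_{k,z}(u).$$

Each staircase is determined by what was revealed before it. By induction over the stages, $\Omega\in\mathcal R$, and $\mathcal R$ and $\mathcal G_{j-1}$ have the same trace on $\Omega$.

A donor satisfies $\bar n_{k-1,z}(j)<i\le\bar n_{k,z}(j)$. Since staircases are non-increasing, the generators of $\mathcal R$ include exactly the segments $1,\dots,j-1$ of this donor. The claim follows from the independence of the records. The auxiliary variables of level $j$ are independent of all these quantities.

The matching at level $j$ is $\mathcal G_{j-1}$-measurable. It uses no donor twice and pairs only equal histories. Blank and auxiliary segments follow the same kernel $P_z(\cdot\mid x)$ as donated ones. Hence, given $\mathcal G_{j-1}$, the $j$th segments of the composites are independent, and each has the law $P_z(\cdot\mid x)$ belonging to its own history $x$. These histories are $\mathcal G_{j-1}$-measurable, and $\mathcal G_0=\mathcal F_{k-1}$. Composing the kernels over $j=1,\dots,J$ gives (2). ∎

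The next bound holds for all intervals of patients simultaneously. It therefore also covers an investigator who chooses the donors with knowledge of their histories.

**Theorem 2.** *Let $\varepsilon,\delta\in(0,1)$. With probability at least $1-\delta$, the number of unfinished composites is at most (3) for all $k$ and $z$ with $m_{k,z}\le(1-\varepsilon)e_{k,z}$.*

*Proof.* Fix $z$ and $j$, and put $x_j=h_j\log2+\log\{2J(n^2+K)/\delta\}$. Let $A$ be a set of open histories of length $j-1$, and let $p$ be its probability. For a given stage, let $C_A$ count the composites $\ell\le m(j)$ with history in $A$, and let $S_A$ count the donors with history in $A$.

For a fixed interval of $e$ patients, the number with history in $A$ is binomial. By Chernoff's inequality, it is smaller than $ep-\sqrt{2epx_j}$ with probability at most $e^{-x_j}$. There are at most $n^2$ intervals.

By Theorem 1, $C_A$ is binomial given $\mathcal F_{k-1}$. By Bernstein's inequality, it exceeds $m(j)p+\sqrt{2m(j)px_j}+2x_j/3$ with probability at most $e^{-x_j}$. There are $K$ stages.

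The total probability of these exceptions is at most $\sum_{z,j}2^{h_j}(n^2+K)e^{-x_j}=\delta$. Outside them, with $\omega=e(j)p$,

$$C_A-S_A\le-\varepsilon\omega+2\sqrt{2\omega x_j}+\frac{2x_j}3\le\frac{2x_j}\varepsilon+\frac{2x_j}3\le\frac{3x_j}\varepsilon .$$

The number of composites that become unfinished at level $j$ is at most

$$\sum_x(C_{\{x\}}-S_{\{x\}})_+=\max_A(C_A-S_A).$$

Summing over $j$ gives (3). ∎

We turn to error control. If the trial ends with $t_{E,K}<1$, we append fictitious stages with independent standard normal scores, whose weights lead through the remaining $\tau_r$. Let $W^*(\tau_r)$ be the value of $\sum_lw_{E,l}G^*_{E,l}$ when $\tau_r$ is reached.

**Lemma 1.** *Under $H_{0,E}$, the score $G^*_{E,k}$ is standard normal and independent of $\mathcal F_{k-1}$. The vector $(W^*(\tau_r))_r$ has the law of $(B(\tau_r))_r$. If $w_{E,1}^2=\tau_1$, its increments after $\tau_1$ are independent of $\mathcal F_1$.*

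*Proof.* Condition on $\mathcal F_{k-1}$, and pair the two composites with label $\ell$. By Theorem 1, the law of the endpoint data is invariant under swaps within pairs. A swap changes the sign of one $d_\ell$ and leaves the others unchanged. So $F$ is the conditional distribution function of $U$ given the unordered pairs, and the argument of $\Phi^{-1}$ in (5) is uniform.

Put $\tau_0=0$ and drop the index $E$. For $w_l>0$, let $r(l)$ be the index with $\tau_{r-1}\le t_{l-1}<t_l\le\tau_r$. It is $\mathcal F_{l-1}$-measurable. For real $s_1,\dots,s_R$, the process

$$M_k=\exp\sum_{l\le k}\Big(\mathrm i\,s_{r(l)}w_lG^*_l+\tfrac12s_{r(l)}^2w_l^2\Big)$$

is a bounded martingale. Its final value is

$$\exp\sum_r\Big(\mathrm i\,s_r\{W^*(\tau_r)-W^*(\tau_{r-1})\}+\tfrac12s_r^2(\tau_r-\tau_{r-1})\Big).$$

Its expectation is 1, which identifies the characteristic function of the increments. Taking the expectation given $\mathcal F_1$ proves the last claim. ∎

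**Theorem 3.** *Procedures I and II control the FWER strongly at level $\alpha$, for every $n$, all laws and all adaptation rules.*

*Proof.* The weights are non-negative and $G\le G^*$. By Lemma 1, an endpoint whose hypothesis is true crosses at level $\gamma$ with probability at most $\gamma$. If exactly one hypothesis is true, either procedure rejects it only if its own level-$\alpha$ test does. If both are true, the FWER of Procedure I is at most $\rho_{\mathrm{PFS}}\alpha+\rho_{\mathrm{OS}}\alpha=\alpha$.

It remains to treat Procedure II when both hypotheses are true. The OS events in (6) are nested and have probability exactly $\gamma$. Thus $\pi_q$ is non-decreasing and 1-Lipschitz. Since $\pi_q(0)=\rho_{\mathrm{PFS}}\alpha\le\alpha-\beta$, the maximum $\gamma(q)$ exists.

By Hoeffding's inequality, the true $q$ lies outside $\mathcal Q$ with probability at most $\beta$. If it lies in $\mathcal Q$, then $\hat\gamma\le\gamma(q)$. By Lemma 1, the FWER is therefore at most $\beta+\pi_q(\gamma(q))\le\alpha$. ∎

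For the power calculation, we first consider independent records with a deterministic order. Let $G^{(s)}$ be the minimum of (5) over all alterations of the endpoint data of at most $s$ records per arm.

**Lemma 2.** *Assume (7). Let $\eta>0$ and $s=o(\sqrt n)$. Uniformly over orders with $\eta n\le m(1)\le n$, we have $G^*-\mu(m)\to\mathcal N(0,1)$ in distribution and $G^*-G^{(s)}\to0$ in probability.*

*Proof.* By passing to subsequences, it suffices to treat orders with $m/n\to\kappa$. Put $I=\sum_j\kappa(j)v_j>0$. The variables $M_z(j)=D_z(j)-Y_z(j)\lambda_z(j)$ are centred and have variance at most $m(j)$. The $j$th term of (4) equals

$$\frac{Y_1}{Y}M_0-\frac{Y_0}{Y}M_1+\frac{Y_0Y_1}{Y}(\lambda_0-\lambda_1).$$

If $\kappa(j)=0$, this is $o_p(\sqrt n)$, because $\lambda_0-\lambda_1=O(n^{-1/2})$. If $\kappa(j)>0$, then $Y_z(j)/n\to\kappa(j)y(j)$ in probability. Hence

$$\frac U{\sqrt n}=\frac1{2\sqrt n}\sum_\ell(\tilde a_{0\ell}-\tilde a_{1\ell})+\sum_j\kappa(j)v_j\theta_j+o_p(1),\qquad\tilde a_{z\ell}=\Delta-\sum_{j\le T}\lambda_z(j),\tag{11}$$

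where $T$ and $\Delta$ are the truncated data of the record.

The $\tilde a_{z\ell}$ are independent, centred and bounded by $J$. As sums of martingale differences, they have variance $\sum_{j\le L_\ell}y_z(j)\lambda_z(j)\{1-\lambda_z(j)\}$. By Lindeberg's theorem, the first term of (11) tends to $\mathcal N(0,I)$.

Where $\kappa(j)>0$, we have $D(j)/Y(j)\to\lambda(j)$. Only $o(n)$ records reach the other periods. The law of large numbers therefore gives $\|d\|^2/n\to I$ in probability.

Each term of (4) has partial derivatives bounded by 1 on the set $\{0\le D_z\le Y_z\}$. An alteration of $s$ records per arm thus changes $U$ by at most $4Js=o(\sqrt n)$. It changes $D(j)/Y(j)$ by $o_p(1)$ where $\kappa(j)>0$. As $|d_\ell|\le J$, it changes $\|d\|^2/n$ by $o_p(1)$. These bounds are uniform over alterations.

For every data set, the Berry–Esseen inequality for $\sum_\ell\pm d_\ell$ gives

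$$\big|\Phi(G^*)-\Phi(U/\|d\|)\big|\le CJ/\|d\|$$

with an absolute constant $C$. Since $U/\|d\|$ is bounded in probability, both $G^*$ and $G^{(s)}$ equal $U/\sqrt{nI}+o_p(1)$. ∎

Applying (11) to the real patients under two fixed staircases and subtracting gives the benchmark $\mu(e_k)$ of Section 4.1.

**Theorem 4.** *Let $h=o(\sqrt n)$. Choose $\varepsilon\to0$ with $(h+\log n)/\varepsilon=o(\sqrt n)$, and order $m_k=\lfloor(1-\varepsilon)\underline e_k\rfloor$, except that $m_1=n_1$ in Procedure II. Let $\eta>0$.*

*(i) Under (7) and any sequence of adaptation rules,*

$$\mathbf 1\{e_k(1)\ge\eta n\}\,\sup_x\big|\mathbb P[G_{E,k}\le x\mid\mathcal F_{k-1}]-\Phi(x-\mu(\underline e_k))\big|\to0\quad\text{in probability.}$$

*(ii) Let a fixed pair of laws satisfy both hypotheses, and let it satisfy (7) for both endpoints. Suppose that $n_1/n$ converges, that every stage of positive weight has $e_k(1)\ge\eta n$, and that the trial runs until $t_{\mathrm{OS},k}=1$ unless a hypothesis is rejected. Then the FWER of Procedure II tends to $\alpha$.*

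*Proof.* (i) Let $s$ be the bound (3) with $\delta=1/n$, so that $s=o(\sqrt n)$. By Theorem 2, $G^{(s)}\le G_{E,k}\le G^*_{E,k}$ outside an event of probability at most $1/n$. By Markov's inequality, the conditional probability of this event tends to zero in probability. By Theorem 1, Lemma 2 applies given $\mathcal F_{k-1}$. Finally, $\mu(m_k)-\mu(\underline e_k)\to0$ uniformly on $\{e_k(1)\ge\eta n\}$.

(ii) Let $q$ be the true pair. Let $q_n$ be any pairs satisfying both hypotheses whose expected cell counts differ from those of $q$ by $o(n)$. For every length with a non-vanishing share of the patients, the truncated laws under $q_n$ converge to those under $q$.

Under the null hypothesis, the proof of Lemma 2 needs convergence only in the periods covered by these lengths. So (11) holds for both endpoints under $q_n$. The pair $(G_{\mathrm{PFS},1},G_{\mathrm{OS},1})$ therefore has a bivariate normal limit with standard margins, and this limit is the same for all such sequences. Hence $\pi_{q_n}(\gamma)\to\pi(\gamma)$ for a 1-Lipschitz function $\pi$ with $\pi(0)<\alpha\le\pi(\alpha)$.

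Fix $\gamma$ with $\pi(\gamma)<\alpha$. On the event $q\in\mathcal Q$, every element of $\mathcal Q$ has expected counts within $O(\sqrt{n\log n})$ of those of $q$. For large $n$, we thus have $\hat\gamma\ge\gamma$ on this event, whose probability tends to 1.

As in (i), the observed weighted sums differ from $W^*(\tau_r)$ by $o_p(1)$, and the $W^*(\tau_r)$ are exactly normal. By consonance, the lower limit of the FWER is at least $\pi(\gamma)$. We can take $\pi(\gamma)$ arbitrarily close to $\alpha$, and Theorem 3 gives the upper bound. ∎

We now prove the converse results. They concern two stages with deterministic staircases, and a *null law* is a pair of laws satisfying $H_{0,\mathrm{OS}}$. In the next two constructions there is no drop-out. Here $T\in\{1,\dots,J+1\}$ denotes the period of death, where $J+1$ stands for survival.

**Theorem 5.** *Let $n_1/n$ and $n_2/n$ converge. Let $\lambda(j)\in(0,1)$ and $\theta>0$ be given. There are a null law $P$ and laws $Q_n$ satisfying (7) with $\theta_j\equiv\theta$, all with $h\le J(J+1)$, such that (10) holds for every sequence of tests. The remainder tends to zero in $Q_n$-probability.*

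*Proof.* Let $\kappa=\lim e_2/n$, and let $u(j)$ be the smallest minimizer of $\kappa$ on $\{1,\dots,j\}$. The non-empty sets $\{j:u(j)=u\}$ are intervals beginning at $u$. We call them blocks.

Each segment records vital status. The first segment of a block also contains a marker that states in which period of the block, if any, the patient will die. An open history is determined by its length and its last marker, so $h_j\le J+1$.

Under $P$, both arms have hazard $\lambda$. Under $Q_n$, the logit of the hazard in arm $z$ is shifted by $\zeta_z=(1-2z)\theta/(2\sqrt n)$.

Given the history, only the first segment of a block is random. Let $\Lambda$ be the conditional likelihood ratio of stage 2 given $\mathcal F_1$. A Taylor expansion gives

$$\log\Lambda=\sum_{z,j}\ \sum_{i=n_1(u(j))+1}^{n_2(u(j))}\mathbf 1\{T_{zi}\ge j\}\Big[\zeta_z\big(\mathbf 1\{T_{zi}=j\}-\lambda(j)\big)-\tfrac12\zeta_z^2\lambda(j)\{1-\lambda(j)\}\Big]+O(n^{-1/2}).$$

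For a patient in the inner sum, $\mathcal F_1$ contains information only on death before period $u(j)$. Under $P$ and given $\mathcal F_1$, the linear part is therefore a sum over patients of independent, centred terms of size $O(n^{-1/2})$. Its conditional variance is

$$\sum_{z,j}\sum_i\zeta_z^2\,\lambda(j)\{1-\lambda(j)\}\,P[T_{zi}\ge j\mid\mathcal F_1].$$

By the law of large numbers, this tends in $Q_n$-probability to

$$\sigma^2=\theta^2\sum_j\kappa(u(j))v_j=\theta^2\lim I(\underline e_2).$$

The conditional mean of the quadratic part is minus one half of the same sum, and its conditional variance is $O(1/n)$. So the conditional $P$-law of $\Lambda$ converges, in $Q_n$-probability, to that of a variable $\Lambda_\infty$ with $\log\Lambda_\infty\sim\mathcal N(-\sigma^2/2,\sigma^2)$.

Put $A=\mathbb E_P[\varphi\mid\mathcal F_1]$. For every $c\ge0$ we have $\varphi\Lambda\le c\varphi+(\Lambda-c)_+$, and hence

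$$\mathbb E_{Q_n}[\varphi\mid\mathcal F_1]\le cA+1-\mathbb E_P[\Lambda\wedge c\mid\mathcal F_1].$$

The last term converges to $\mathbb E[\Lambda_\infty\wedge c]$. The convergence is uniform in $c$, because these functions increase from 0 to 1 and the limit is continuous. By the Neyman–Pearson lemma,

$$\inf_{c\ge0}\big\{cA+\mathbb E(\Lambda_\infty-c)_+\big\}=\Phi\big(\Phi^{-1}(A)+\sigma\big).\qquad∎$$

**Theorem 6.** *Suppose that $n_2(j^*)\le n_1(1)$ for some $j^*\ge2$, so that no second-stage recruit reaches period $j^*$. Let $c>0$ and $\lambda(j)\in(0,1)$. Let $\theta_j=0$ for $j<j^*$ and $|\theta_j|\le c/(12J^2)$ for all $j$. Then there are laws $Q_n$ satisfying (7), with $h\le c\sqrt n$ for large $n$, that have the following property. If $\mathbb E_P[\varphi\mid\mathcal F_1]\le\gamma$ almost surely for every null law $P$ with $h\le c\sqrt n$, then $\mathbb E_{Q_n}\varphi\le\gamma+o(1)$.*

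*Proof.* Let $F_z$ be the probability mass function of $T$ when the logit of $\lambda(j)$ is shifted by $(1-2z)\theta_j/(2\sqrt n)$. Then $F_0(t)=F_1(t)$ for $t<j^*$. Also $|\log\{F_0(t)/F_1(t)\}|\le J\max_j|\theta_j|/\sqrt n$. For large $n$, it follows that

$$|F_0(t)-F_1(t)|\le\frac c{6J\sqrt n}\,F_1(t)\quad\text{for all }t.\tag{12}$$

Put $M=\lfloor c\sqrt n/J\rfloor-1$. Under $Q_n$, let $T$ have law $F_z$ in arm $z$. Segments record vital status, and the first one also contains a marker that is independent of $T$. The marker takes each value $1,\dots,M$ with probability $1/n$ and is 0 otherwise. Then $h\le J(M+1)\le c\sqrt n$.

Let $S\subset\{1,\dots,M\}$ be the set of values carried by no first-stage patient of arm 1. Its size has mean at least $M(1-1/n)^n\ge M/4$. Its variance is at most $M$, because the indicators are negatively correlated. So $|S|\ge M/5$ with probability tending to 1.

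Fix first-stage data with this property. Then $p=|S|/n\ge c/(6J\sqrt n)$ for large $n$. Define $P$ like $Q_n$, except that patients of arm 1 with a marker in $S$ have the survival law

$$F_1+(F_0-F_1)/p .$$

By (12), this is a probability mass function. The marginal survival law of arm 1 becomes $F_0$, so $P$ is a null law.

The fixed first-stage data have positive probability under $P$. Given these data, stage 2 has the same law under $P$ and $Q_n$. Indeed, no first-stage patient of arm 1 has a marker in $S$, and new patients are observed only before period $j^*$. The conditional rejection probability under $Q_n$ is therefore at most $\gamma$. ∎

For the last result, let $\varphi_0$ and $\varphi_1$ be the tests belonging to a planned and a modified continuation. Call the pair *flexible* if every rule that chooses between them on the basis of $\mathcal F_1$ has type I error at most $\alpha$ under every null law. Let $\mathcal C$ be generated by the complete records of the patients $i\le n_1(1)$ of both arms. The argument for (ii) adapts devices used by Shah and Peters (2020) and Barber (2020) in other impossibility proofs.

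**Theorem 7.** *Let $(\varphi_0,\varphi_1)$ be flexible, and let $P$ be a null law. Then*

$$\mathbb E_P\big(\mathbb E_P[\varphi_1-\varphi_0\mid\mathcal A]\big)_+\le\alpha-\mathbb E_P\varphi_0$$

*holds (i) for $\mathcal A=\mathcal F_1$, and (ii) for $\mathcal A=\mathcal C$ if the law of $X_1$ has no atoms under $P_0$ and $P_1$. In either case, $\mathbb E_P\varphi_0=\alpha$ implies $\mathbb E_P[\varphi_1\mid\mathcal A]\le\mathbb E_P[\varphi_0\mid\mathcal A]$ almost surely.*

*Proof.* Fix a measurable version $g$ of $\mathbb E_P[\varphi_1-\varphi_0\mid\mathcal A]$, and put $\psi=\varphi_0+\mathbf 1\{g>0\}(\varphi_1-\varphi_0)$. Then $0\le\psi\le1$ and $\mathbb E_P\psi=\mathbb E_P\varphi_0+\mathbb E_Pg_+$. We must show that $\mathbb E_P\psi\le\alpha$. In case (i), $\psi$ results from a permitted rule, so this holds by definition.

In case (ii), couple $P_0$ and $P_1$ so that the two records have the same value of $(T_{\mathrm{OS}},\Delta_{\mathrm{OS}})$. This is possible because $P$ is a null law. Draw $M$ independent pairs from the coupling, and let $P^M$ be the pair of their empirical laws. It is again a null law.

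Almost surely, the $M$ first segments within each arm are distinct. Under $P^M$, a patient's first segment therefore determines the whole record. So $\psi$ results from a permitted rule, and $\mathbb E_{P^M}\psi\le\alpha$.

Sampling the trial from $P^M$ amounts to drawing $2n$ independent uniform indices from $\{1,\dots,M\}$. They are all distinct with probability at least $1-2n^2/M$. Given distinct indices, and averaging over the $M$ pairs, the selected records are independent with laws $P_0$ and $P_1$. Hence $(1-2n^2/M)\,\mathbb E_P\psi\le\alpha$. Letting $M\to\infty$ completes the proof. ∎
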